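# Minimum separators of finite graphs: order and density of critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Mader's conjecture that every 3-critically $k$-connected graph has $O(k^{3/2})$ vertices. More precisely, for every fixed $\ell\ge3$ the largest order of an $\ell$-critically $k$-connected graph is $(1+o(1))k^{\ell/(\ell-1)}$. We also prove Kriesell's conjecture that an average degree of order $k^2$ forces a $k$-contractible edge in a $k$-connected graph, and show that the threshold is $(1+o(1))k^2$.

## Introduction

A *$k$-separator* of a $k$-connected graph is a set of exactly $k$ vertices whose deletion disconnects it. Following Maurer and Slater [11], a graph is called *$\ell$-critically $k$-connected* if deleting any set $T$ of at most $\ell$ vertices leaves a graph of connectivity exactly $k-|T|$. Apart from $K^{k+1}$, these are the $k$-connected graphs in which every set of at most $\ell$ vertices lies in a $k$-separator.

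Cycles show that such graphs can be arbitrarily large if $\ell\le2$. For $\ell\ge3$ they cannot. Mader [9] proved in 1977 that a 3-critically $k$-connected graph has at most $6k^2$ vertices, and the constant was later improved to give $2k^2-k$; see [10] and also [6]. He conjectured that the truth is $O(k^{3/2})$ [10, Conjecture 4.3]. Kriesell's survey [8] lists this as open, and notes that no exponent below 2 was known even for large $\ell$. I know of no later improvement.

A related notion asks only that the two ends of every edge lie in a $k$-separator. An edge $e$ of a $k$-connected graph $G$ is *$k$-contractible* if $G/e$ is $k$-connected, and $G$ is *contraction-critically $k$-connected* if it has no such edge. These graphs can be arbitrarily large, but Kriesell [7] showed that their average degree is $O(k^2\log k)$. There are examples of average degree $k^2/6$ [5], and he conjectured that the logarithm can be removed [7, Conjecture 2]; see again [8].

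We prove both conjectures, and find the correct leading constant in each case. Our approach has some resemblance to the study of essential parts by Carmesin, Diestel, Hamann and Hundertmark [3]. They orient all the low-order separations of a graph towards one $k$-block or tangle and then work with the maximal separations of that orientation. When two of these cross, they show under suitable connectivity assumptions that one corner is a larger separation of the same kind, or else the opposite corner is improper. The separations they select are counted along a tree. We orient the minimum separations towards a single vertex instead, and count the small sets inside their separators.

The main new ingredient is a corner lemma for three separations, which we prove in Section 1. Pairs of minimum separators were classified by Pettie and Yin [12]. The closest result for triples is due to Bourneuf, Carmesin, Kurkofka and Planken [1]: three $k$-separations that pairwise cross with large corners do so in a cyclic pattern. Their resulting decomposition describes all $k$-separations up to an error bounded by $2^{k^{O(1)}}$. Our lemma makes no assumption on sizes, which is what allows sharp polynomial bounds.

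In Section 2 we bound the number of $\ell$-sets that lie in a $k$-separator of an arbitrary $k$-connected graph. We deduce that, for fixed $\ell\ge3$, an $\ell$-critically $k$-connected graph has at most $(1+O(k^{-1/3}))k^{\ell/(\ell-1)}$ vertices. In Section 3 we show that every contraction-critically $k$-connected graph has average degree less than $2k^2$, and at most $k^2+O(k\log k)$. Each of these two sections ends with examples that attain the leading term.

Except in the examples, $G=(V,E)$ denotes a finite simple $k$-connected graph with $n$ vertices, where $k\ge1$.

## 1. Orienting separations towards a vertex

For $X\subseteq V$ let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and put $N[X]:=X\cup N(X)$. As $G$ is $k$-connected, $|N(X)|\ge k$ whenever $X\neq\emptyset$ and $N[X]\ne V$. If equality holds, $X$ is a *fragment*. The vertex set of every component of $G-S$, where $S$ is a $k$-separator, is a fragment with neighbourhood $S$.

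A fragment $F$ defines a separation $(N[F],V\setminus F)$ of order $k$, which points towards the vertices outside $N[F]$. Our first lemma is the standard corner argument for two separations that point towards a common vertex.

**Lemma 1.1.** *Let $F,F'$ be fragments with $F\cap F'\ne\emptyset$ and $N[F]\cup N[F']\neq V$. Then $F\cap F'$ and $F\cup F'$ are fragments, and $N[F\cap F']=N[F]\cap N[F']$.*

*Proof.* We have $N[F\cup F']=N[F]\cup N[F']$ and $N[F\cap F']\subseteq N[F]\cap N[F']$. Hence
$$|N(F\cap F')|+|N(F\cup F')|\le |N[F]|+|N[F']|-|F|-|F'|=2k,$$
with equality only if the above inclusion is an equality. Both terms on the left are at least $k$. ∎

Given vertices $s,t$, let $\mathcal F(s,t)$ be the set of fragments $F$ with $s\in F$ and $t\notin N[F]$. Let $\mathcal C(s,t)$ consist of those members that induce connected subgraphs. By Lemma 1.1, $\mathcal F(s,t)$ is closed under unions and intersections; this is the familiar lattice of minimum $s$–$t$ cuts [13].

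Two of its members can extend far beyond each other, as two arcs of a cycle do. Three cannot:

**Lemma 1.2.** *Of any three fragments $F_1,F_2,F_3\in\mathcal C(s,t)$, one is contained in the closed neighbourhood of the union of the other two.*

*Proof.* Suppose not. Then the three sets
$$P_i:=F_i\setminus\bigcup_{j\ne i}N[F_j]$$
are non-empty. Since $t\notin N[P_i]$, we have $|N(P_i)|\ge k$ for each $i$.

Let $U:=F_1\cup F_2\cup F_3$, and let $M$ be the set of vertices that lie in at least two of the $F_i$. By Lemma 1.1, both $U$ and $M$ are fragments, and $N[M]$ is the set of vertices that lie in at least two of the sets $N[F_i]$. Put $S:=N(F_1)\cap N(F_2)\cap N(F_3)$. Let us show the following:

> Every vertex lies in at least as many of the sets $N(U),N(M),S$ as of the sets $N(P_1),N(P_2),N(P_3)$.  (1)

Consider a vertex $w\in N(P_i)$. Then $w\in N[F_i]$. Moreover $w\notin F_j$ for $j\ne i$, since otherwise its neighbour in $P_i$ would lie in $N[F_j]$. In particular, $w\notin M$.

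Assume first that $w\in U$. Then $w\in F_i$, so $i$ is the only index with $w\in N(P_i)$. As $w\notin P_i$, we have $w\in N[F_j]$ for some $j\neq i$. Hence $w\in N(M)$, as required.

Assume now that $w\notin U$. Then $w\in N(F_j)$ for every $j$ with $w\in N(P_j)$. Thus $w\in N(U)$. If there are at least two such $j$ then also $w\in N(M)$, and if there are three then also $w\in S$. This proves (1).

Summing (1) over all vertices gives $3k\le 2k+|S|$. So all three $F_i$ have neighbourhood $S$. Being connected, each of them is the vertex set of the component of $G-S$ that contains $s$. Hence $F_1=F_2=F_3$, which contradicts $P_i\ne\emptyset$. ∎

To use Lemma 1.2 we pass to locally maximal fragments. For $B\in\mathcal F(s,t)$, let $B^+$ be the union of all $F\in\mathcal F(s,t)$ with $F\subseteq N[B]$. By Lemma 1.1, $B^+$ is itself a fragment. As $B\subseteq B^+\subseteq N[B]$, it satisfies
$$|N[B^+]\setminus B|\le 2k. \tag{2}$$

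For an integer $m\ge1$, let $X(s,t,m)$ be the union of the sets $N[F]$ over all $F\in\mathcal C(s,t)$ with $|F|\le m$. There may be exponentially many such fragments, but their separators contain only few small sets:

**Lemma 1.3.** *The following hold for all $s,t\in V$, all $m\ge1$ and all $\ell\ge3$.*

(i) $|X(s,t,m)|\le 6(m+k)$.

(ii) *At most $18(m+k)^2(2k)^{\ell-2}$ sets of $\ell$ vertices are contained in $N(F)$ for some $F\in\mathcal C(s,t)$ with $|F|\le m$.*

*Proof.* Write $X:=X(s,t,m)$.

(i) We may assume that $|X|\ge3$. For every $u\in X$ fix some $F_u\in\mathcal C(s,t)$ with $|F_u|\le m$ and $u\in N[F_u]$. By Lemma 1.2, any three vertices of $X$ can be named $u,v,w$ so that $F_u\subseteq N[B]$ for $B:=F_v\cup F_w$. Then $F_u\subseteq B^+$, and hence $u\in N[B^+]$.

By (2), the set $N[B^+]$ has at most $2m+2k$ elements, two of which are $v$ and $w$. Therefore
$$\binom{|X|}{3}\le\binom{|X|}{2}(2m+2k-2),$$
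which implies (i).

(ii) Let $u\in N(F)$ for some $F\in\mathcal C(s,t)$. By Lemma 1.1, the members of $\mathcal F(s,t)$ whose closed neighbourhood contains $u$ are closed under intersections. Let $A(u)$ be the smallest of them. It depends only on $s,t,u$, and $A(u)\subseteq F$. In particular, $u\in N(A(u))$. The component of $G[A(u)]$ containing $s$ has the same neighbourhood as $A(u)$, so $A(u)\in\mathcal C(s,t)$ by minimality.

Now let $T\subseteq N(F)$ be one of the sets to be counted. We enumerate it backwards, as $u_\ell,\dots,u_1$. As long as $i\ge 3$ vertices remain, Lemma 1.2 lets us choose $u_i$ among them so that $A(u_i)\subseteq N[B_i]$, where
$$B_i:=A(u_1)\cup\dots\cup A(u_{i-1})$$
is the union taken over the other remaining vertices. Then $A(u_i)\subseteq B_i^+$, so $u_i\in N[B_i^+]$. As $B_i\subseteq F$ and $u_i\notin F$, we have $u_i\in N[B_i^+]\setminus B_i$.

There are at most $\binom{|X|}2\le18(m+k)^2$ choices for $\{u_1,u_2\}$. For each $i\ge3$ the earlier vertices determine $B_i$, so by (2) there are at most $2k$ choices for $u_i$. ∎

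## 2. Bounding the order of $\ell$-critical graphs

Let $\ell\ge3$ be fixed throughout this section. All implicit constants depend on $\ell$ only.

If $G$ is $k$-regular, the neighbourhoods of its vertices can contain about $nk^\ell/\ell!$ sets of size $\ell$. Our next theorem shows that, up to error terms, all the $k$-separators of any $k$-connected graph together contain no more than this.

**Theorem 2.1.** *The number of $\ell$-sets of vertices that lie in a $k$-separator of $G$ is at most*
$$\frac{nk^\ell}{\ell!}+O\big(nk^{\ell-1/3}+n^2k^{\ell-2}\big).$$

*Proof.* If $n<2k$, then $G$ has at most $n^2(2k)^{\ell-2}$ sets of size $\ell$ altogether. So assume that $n\ge 2k$.

For every $\ell$-set $T$ to be counted, fix a $k$-separator $S\supseteq T$, and let $F_T$ be the vertex set of a smallest component of $G-S$. Then $T\subseteq N(F_T)$ and $|F_T|<n/2$, and
$$|V\setminus N[F_T]|\ge (n-k)/2\ge n/4. \tag{3}$$
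Put $j:=\lceil k^{1/3}\rceil\le k$. We shall divide the sets $T$ into three classes.

The first class consists of the sets $T$ with $|F_T|>j$. Given $m$, let us count the triples $(T,s,t)$ with $|F_T|\le m$ and $F_T\in\mathcal C(s,t)$. By (3), every $T$ with $|F_T|\le m$ occurs in at least $|F_T|\,n/4$ of them. By Lemma 1.3(ii), every pair $(s,t)$ occurs in at most $18(m+k)^2(2k)^{\ell-2}$. Hence
$$\sum_{T:\ |F_T|\le m}|F_T|\ \le\ 72\,n(m+k)^2(2k)^{\ell-2}.$$
The number of sets $T$ with $m/2<|F_T|\le m$ is therefore at most $288\,n(m+k^2/m)(2k)^{\ell-2}$. Summing this over all $m\in\{2j,4j,8j,\dots\}$ with $m<n$, we find that the first class has size at most
$$288\,n\,(2n+k^2/j)(2k)^{\ell-2}=O\big(n^2k^{\ell-2}+nk^{\ell-1/3}\big).$$

All the other sets $T$ satisfy $|N[F_T]|\le k+j$. Every $x\in F_T$ has degree at least $k$, and $N[x]\subseteq N[F_T]$. So for these $T$ we have
$$d(x)<k+j\quad\text{and}\quad |N[y]\setminus N[x]|<j\qquad\text{for all }x,y\in F_T. \tag{4}$$

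The second class consists of the sets $T$ with $|F_T|\le j$ such that $T\subseteq N(x)$ for some $x\in F_T$. By (4), its size is at most
$$n\binom{k+j}{\ell}\le\frac{nk^\ell}{\ell!}+O\big(nk^{\ell-2/3}\big).$$

The third class consists of the remaining sets. Given such a $T$, choose $s\in F_T$ with as many neighbours in $T$ as possible. There is a vertex $u\in T\setminus N(s)$, and $u$ has a neighbour $y\in F_T$. By the choice of $s$, some $v\in T$ is adjacent to $s$ but not to $y$. Thus
$$u\in N[y]\setminus N[s]\quad\text{and}\quad v\in N[s]\setminus N[y].$$
For every $t\notin N[F_T]$ the set $T\cup\{y\}$ lies in $X(s,t,j)$, which has at most $12k$ elements by Lemma 1.3(i).

We now count the pairs $(T,t)$ with $T$ in the third class and $t\notin N[F_T]$. There are at most $n^2$ choices for $s$ and $t$, and then at most $12k$ for $y$. By (4) there are then fewer than $j$ choices for each of $u$ and $v$. Finally, there are at most $(12k)^{\ell-2}$ choices for the rest of $T$. By (3), each $T$ occurs in at least $n/4$ pairs. So the third class has size at most
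$$4nj^2(12k)^{\ell-1}=O\big(nk^{\ell-1/3}\big).$$
Adding the three bounds completes the proof. ∎

The term $n^2k^{\ell-2}$ cannot be omitted, even if $G$ has no small fragments:

**Example 1.** Let $k\ge2\ell$ be even. Replace each vertex of a long cycle by a $K^{k/2}$, and join consecutive cliques completely. This graph is $k$-connected, and the union of any two non-consecutive cliques is a $k$-separator. These separators contain $\Omega((n/k)^2k^\ell)=\Omega(n^2k^{\ell-2})$ sets of size $\ell$.

If *every* $\ell$-set lies in a $k$-separator, Theorem 2.1 bounds $n$. The case $\ell=3$ of the following result is Mader's conjecture.

**Theorem 2.2.** *For every $\ell\ge3$ there is a constant $c_\ell$ such that, for all $k$, every $\ell$-critically $k$-connected graph has at most $(1+c_\ell k^{-1/3})\,k^{\ell/(\ell-1)}$ vertices.*

*Proof.* The bound holds for $K^{k+1}$ if $c_\ell\ge1$. So assume that all $\binom n\ell$ sets of size $\ell$ lie in $k$-separators. As $\ell!\binom n\ell\ge n^\ell-\ell^2n^{\ell-1}$, Theorem 2.1 gives
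$$n^{\ell-1}\le k^\ell+O\big(k^{\ell-1/3}+nk^{\ell-2}+n^{\ell-2}\big). \tag{5}$$
Since $\ell\ge3$, this bounds $n$ for each fixed $k$. By choosing $c_\ell$ large we may therefore assume that $k$ is large.

We may also assume that $n\ge k^{\ell/(\ell-1)}$. Then $n^{\ell-2}\le n^{\ell-1}/k$ and
$$nk^{\ell-2}=n^{\ell-1}(k/n)^{\ell-2}\le n^{\ell-1}k^{-(\ell-2)/(\ell-1)}\le n^{\ell-1}k^{-1/2}.$$
Thus (5) yields $n^{\ell-1}\big(1-O(k^{-1/2})\big)\le k^\ell\big(1+O(k^{-1/3})\big)$, and the assertion follows. ∎

Let us show that Theorem 2.2 is asymptotically sharp. It suffices to find $k$-regular $k$-connected graphs of the right order in which any $\ell$ vertices have a common neighbour. Projective spaces are the natural source of such graphs, and I claim no novelty for using them; our starting point is the higher-dimensional version of the polarity graphs of Erdős and Rényi [4] and Brown [2]. Some adjustments are needed to obtain the constant 1 for all large $k$.

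**Example 2.** For all large $k$ there is an $\ell$-critically $k$-connected graph with $(1+o(1))k^{\ell/(\ell-1)}$ vertices.

For an odd prime $q$ put
$$D:=\frac{q^\ell-1}{q-1},\qquad D':=\frac{q^{\ell-1}-1}{q-1},\qquad \gamma:=3q^{\ell-2}+1.$$
Choose $q$ maximal with $D+2\gamma\le k$, and let $r:=k-D\ge2\gamma$. By the prime number theorem, $k=(1+o(1))q^{\ell-1}=(1+o(1))D$.

A *point* is a 1-dimensional subspace of $\mathbb F_q^{\ell+1}$. With respect to the standard inner product, each point is orthogonal to $D$ points, and any two distinct points have $D'$ common orthogonal points. Call a point *absolute* if it is orthogonal to itself.

A non-zero quadratic form in $h$ variables has at most $2q^{h-1}$ zeros. Our form does not vanish on any hyperplane, because a subspace on which it vanishes has dimension at most $(\ell+1)/2<\ell$. Hence there are at most $3q^{\ell-1}$ absolute points, and each point is orthogonal to at most $3q^{\ell-2}$ of them.

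*The graph $H$.* Take one vertex *over* each point, and a second vertex over each absolute point. If necessary, take a second vertex over one further point to make the number $n$ of vertices even. Join two distinct vertices if their points are orthogonal. All degrees of this graph $H$ lie between $D$ and $D+\gamma$, and
$$n=(1+o(1))q^\ell=(1+o(1))k^{\ell/(\ell-1)}.$$

Every set $T$ of $\ell$ vertices has a common neighbour in $H$. Indeed, if $T$ lies over fewer than $\ell$ points, then at least $q+1>\ell$ points are orthogonal to all of these, and one of them has no vertex of $T$ over it. If $T$ lies over $\ell$ distinct points, choose a point $p$ orthogonal to all of them. Either $T$ has no vertex over $p$, or $p$ is absolute and $T$ contains only one of the two vertices over it. In each case we have found a vertex outside $T$ that is adjacent to all of $T$.

*Making $H$ regular.* We add *new* edges to $H$, keeping all degrees at most $k$, subject to the following rule:

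> The ends of a new edge lie over distinct points, and no two new edges lie over the same pair of points.  (6)

Let $G$ be obtained in this way with as many edges as possible. Every vertex is incident with at most $r$ new edges, and every vertex of degree $k$ with at least $r-\gamma\ge r/2$.

Call two vertices *close* if their points are equal or some edge of $G$ lies over their pair of points. Each vertex is close to at most $4k+2$ vertices. The vertices of degree less than $k$ are pairwise close, since otherwise we could add an edge. So $G$ has at least $(n-4k-2)r/4$ new edges.

Suppose that $G$ is not $k$-regular. As $nk$ is even, there are distinct vertices $u,v$ of degree less than $k$, or else a vertex $u=v$ of degree at most $k-2$. At most $(8k+4)r$ new edges have an end close to $u$ or $v$. Since $n/k\to\infty$, some new edge $yz$ has no such end. Replacing $yz$ by $uy$ and $vz$ preserves (6) and the degree bound, which contradicts the choice of $G$. Thus $G$ is $k$-regular.

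*Connectivity.* Suppose that fewer than $k$ vertices separate $G$, and let $A$ be the vertex set of a smallest component of what remains. Then $2\le|A|\le n/2$ and $|N(A)|<k$.

If $A$ lies over a single point, it consists of two adjacent vertices $x,x'$. Then $x$ has $k-1$ neighbours outside $A$. Moreover, $x'$ has a new edge whose other end, by (6), lies outside $A$ and is not adjacent to $x$. This contradicts $|N(A)|<k$.

So $A$ lies over $\alpha\ge2$ points. For any point $p$, let $f(p)$ be the number of these that are orthogonal to $p$. If $f(p)>0$, then $N[A]$ contains a vertex over $p$. Hence $|N[A]|\ge2D-D'$. For large $k$ this gives $|A|\ge 2D-D'-k\ge D/2$, and so $\alpha\ge D/4$. Now
$$\sum_p f(p)=\alpha D\qquad\text{and}\qquad\sum_p f(p)^2=\alpha D+\alpha(\alpha-1)D'.$$
By the Cauchy–Schwarz inequality, the number of points with $f(p)>0$ is at least
$$\frac{D^2}{D/\alpha+D'}\ge\frac{D^2}{4+D'}=(1-o(1))\,n.$$
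This contradicts $|N[A]|\le n/2+k$.

Hence $G$ is $k$-connected. The neighbourhood of each vertex is a $k$-separator, and every $\ell$-set lies in one of these.

## 3. Bounding the average degree

Example 1 suggests that a $k$-connected graph can have quadratically many pairs of vertices in its $k$-separators, and a cycle shows that it can. For *adjacent* pairs this does not happen. No separation can separate the ends of an edge, and this allows us to arrange the relevant fragments in a forest.

Call a set of fragments *laminar* if any two of them are disjoint or one contains the other. For $t\in V$, let $E_t$ be the set of edges whose two ends lie in a common $k$-separator not containing $t$. The next proof uses the uncrossing technique familiar from combinatorial optimization.

**Lemma 3.1.** *For every $t\in V$ there is a laminar set $\mathcal L$ of fragments such that every edge in $E_t$ has both ends in $N(F)$ for some $F\in\mathcal L$.*

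*Proof.* Say that $F$ *covers* an edge if $N(F)$ contains both its ends. Every edge in $E_t$ is covered by a fragment $F$ with $t\notin N[F]$. Among all families of $|E_t|$ such fragments, not necessarily distinct, that together cover $E_t$, choose one that maximizes $\sum|F|^2$.

Suppose that two members $F,F'$ meet but neither contains the other. By Lemma 1.1 we may replace them by $F\cap F'$ and $F\cup F'$, which increases $\sum|F|^2$. To obtain a contradiction it suffices, by symmetry, to show that every edge $xy$ covered by $F$ remains covered.

If neither $x$ nor $y$ lies in $F'$, then $F\cup F'$ covers $xy$. If one of them does, then both lie in $N[F']$, and hence in $N[F]\cap N[F']=N[F\cap F']$. As neither lies in $F$, the fragment $F\cap F'$ covers $xy$. ∎

A laminar set of non-empty subsets of $V$ has fewer than $2n$ members, so their neighbourhoods contain at most $2n\binom k2$ pairs. Asymptotically, only the leaves of the forest matter:

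**Lemma 3.2.** *If $\mathcal L$ is a laminar set of fragments, then at most $n\binom k2+nk(\log_2k+3)$ pairs of vertices lie in $N(F)$ for some $F\in\mathcal L$.*

*Proof.* The minimal members of $\mathcal L$ are disjoint, so they account for at most $n\binom k2$ pairs.

For every other $F\in\mathcal L$, let $F^-$ be a largest member of $\mathcal L$ properly contained in $F$. Then $N(F^-)\setminus N(F)\subseteq F\setminus F^-$. Since both neighbourhoods have size $k$, we obtain
$$|N(F)\setminus N(F^-)|\le\mu(F):=\min\{k,|F\setminus F^-|\}.$$
So $N(F)$ contains at most $k\mu(F)$ pairs that do not lie in $N(F^-)$. It remains to show that $\sum_F\mu(F)\le n(\log_2k+3)$.

Distribute each $\mu(F)$ evenly over the vertices of $F\setminus F^-$. Fix a vertex $x$, and let $F_0\subsetneq F_1\subsetneq\cdots$ be the non-minimal members $F$ with $x\in F\setminus F^-$. For $i\ge1$, the set $F_{i-1}$ contains $x\notin F_i^-$ and is no larger than $F_i^-$. By laminarity it is disjoint from $F_i^-$. Hence
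$$|F_i\setminus F_i^-|\ge|F_{i-1}|\quad\text{and}\quad|F_i|\ge2|F_{i-1}|.$$
As $|F_0|\ge2$, it follows that $|F_i\setminus F_i^-|\ge2^i$ for all $i\ge0$. So $x$ receives at most
$$\sum_{i\ge0}\min\{1,k/2^i\}\le\log_2k+3. \qquad ∎$$

We can now prove Kriesell's conjecture.

**Theorem 3.3.** *Every contraction-critically $k$-connected graph has average degree less than $2k^2$, and at most $k^2+4k(\log_2k+3)$.*

*Proof.* Let $G$ be such a graph. We may assume that $n\ge k+2$ and $n>k^2$, since otherwise its average degree is at most $k^2$.

For every edge $e$, the graph $G/e$ is separated by fewer than $k$ vertices. As $G$ is $k$-connected, these must include the contracted vertex. So both ends of $e$ lie in a $k$-separator $S_e$ of $G$. In particular, $k\ge2$.

By averaging, some vertex $t$ lies in $S_e$ for at most $k|E|/n\le|E|/k$ edges $e$. Then $|E|\le\frac k{k-1}|E_t|$. Let $\mathcal L$ be as in Lemma 3.1. From $|\mathcal L|<2n$ we obtain
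$$\frac{2|E|}n<\frac k{k-1}\cdot4\binom k2=2k^2,$$
while Lemma 3.2 gives
$$\frac{2|E|}{n}\le\frac k{k-1}\Big(k(k-1)+2k(\log_2k+3)\Big)\le k^2+4k(\log_2k+3). \qquad ∎$$

To attain the leading term, almost all vertices should have degree $k$, and their neighbourhoods should be almost edge-disjoint near-cliques.

**Example 3.** For all large $k$ there is a contraction-critically $k$-connected graph of average degree $k^2-O(k^{3/2})$.

Let $a:=\lfloor\sqrt k\rfloor$ and $b:=\lfloor k/a\rfloor-1$, so that $a,b\ge2$. Put $k':=a(b+1)$; then $k-a<k'\le k$. We first construct a $k'$-connected graph.

Let $K=K^{a+1}$, and let $I$ be a set with a map $e\colon I\to E(K)$ that takes each value exactly $b$ times. Choose a prime $p>\max\{|I|,k\}$, and identify $I$ with a subset of $\mathbb F_p$. Our graph is built in two steps.

- Its *hubs* are the elements of $I\times\mathbb F_p$. Two hubs $(i,y)$ and $(i',y')$ are adjacent if $i\neq i'$ and the edges $e(i)$ and $e(i')$ have a common end.
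- For every $(\alpha,\beta)\in\mathbb F_p^2$ we add a copy of $K$. Each vertex $x$ of this copy is joined to the hubs $(i,\alpha i+\beta)$ for which $x$ is an end of $e(i)$.

Every vertex in a copy of $K$ has degree $a+ab=k'$.

This graph is $k'$-connected. Indeed, the hubs induce a graph obtained from a connected graph on $I$ by replacing each vertex with $p>k'$ independent vertices. So after deleting fewer than $k'$ vertices, the remaining hubs lie in one component. Any other component would be a set $Y$ inside one copy of $K$. If $|Y|=1$ then $Y$ has $k'$ neighbours. If $|Y|\ge2$ then $Y$ meets at least $2a-1$ edges of $K$, and so has at least $(2a-1)b\ge k'$ neighbours among the hubs. Both are impossible.

Next, every edge lies in the neighbourhood of a vertex of degree $k'$, and hence in a $k'$-separator. An edge inside a copy of $K$ lies in the neighbourhood of a third vertex of that copy. An edge from $x$ to a hub $(i,y)$ lies in the neighbourhood of the other end of $e(i)$ in the same copy. For adjacent hubs $(i,y)$ and $(i',y')$, choose $\alpha,\beta$ with $y=\alpha i+\beta$ and $y'=\alpha i'+\beta$, and take a common end of $e(i)$ and $e(i')$ in the corresponding copy.

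Now add $k-k'$ vertices adjacent to everything. Each of them raises the connectivity by one. Every edge still lies in a minimum separator, because every vertex of the original graph lies in one. So the resulting graph is contraction-critically $k$-connected.

It has $(a+1)p^2+|I|p+k-k'$ vertices, where $|I|=\binom{a+1}2b$. The degrees in the subgraph induced by its hubs sum to $p^2|I|\big((2a-1)b-1\big)$. As $p\to\infty$, the ratio of these two numbers tends to
$$\frac{ab}2\big((2a-1)b-1\big)=(ab)^2-\frac{bk'}2=k^2-O(k^{3/2}).$$

The supremum of the average degrees of contraction-critically $k$-connected graphs thus lies between $k^2-O(k^{3/2})$ and $k^2+O(k\log k)$. The second-order term is not determined here, and neither is that in Theorem 2.2.
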